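\documentclass{jpsj2}
\title{Gauge Bounds for Quantum Spin Glasses in a Uniform Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abst{The gauge theory of quantum spin glasses bounds averaged correlation functions by those of a classical system on the Nishimori line. It does not apply once a non-random field breaks the symmetry. This restriction is removed for the transverse Ising model and the quantum gauge glass. At every positive temperature, the spontaneous magnetization and the magnetization of every equilibrium state are proved to be bounded by the classical order parameter. The uniform susceptibility is shown to be finite under a decay condition on the classical system alone, and this condition holds in an explicit range of the bond concentration. In the ground state the bound holds for all discrete boundary conditions simultaneously. It also holds in a uniform field if the residual entropy vanishes, or if an arbitrarily weak long-range random exchange is present. For the two-dimensional quantum gauge glass, the magnetization is bounded by a power of the field whose exponent does not depend on the temperature.}

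\kword{spin glass, gauge theory, spontaneous magnetization, susceptibility, quantum spin system}

\begin{document}
\maketitle

\section{Introduction}
Few properties of short-range spin glasses\cite{EA} are known rigorously at low temperature. Many of them come from gauge symmetry, which relates the system at any temperature to a classical system on the Nishimori line (NL).\cite{N81,Nbook,ON} Morita, Ozeki and Nishimori (MON) carried this method over to the transverse Ising model and the quantum gauge glass (QGG).\cite{MON} Their main inequality is $m^2\le m^{\rm cl}$, where $m^2$ is the long-distance limit of the averaged two-point function and $m^{\rm cl}$ is the magnetization on the NL. They deduced that the ground state of the two-dimensional QGG has no ferromagnetic (FM) long-range order.

In thermodynamics, FM order is defined differently. One applies a uniform field, takes the infinite-volume limit, and then removes the field. The resulting spontaneous magnetization $m^*$ is the quantity that appears in the Mermin-Wagner theorem.\cite{MW} It is known that $m^*\ge m$,\cite{Gr,KT} so an upper bound on $m$ gives no information on $m^*$. The gauge argument cannot simply be repeated, because a uniform field is not gauge invariant. The same difficulty arises for boundary conditions that depend on the couplings, which may be needed to select the states of a spin glass.\cite{NS}

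For classical spins with unbiased couplings, the vanishing of the magnetization is an old result.\cite{ARS} For the Sherrington-Kirkpatrick model, the gauge identity yields a quadratic bound on the free energy in a uniform field.\cite{Pei} For quantum systems in finite dimensions, the closest results known to us are those of Itoi and Sakamoto.\cite{IS1,IS2} They bounded the magnetization in a Gaussian random field of mean $\mu_1$ and variance $\Delta_1^2$. Their bound involves a classical system in a field proportional to $\mu_1/\Delta_1^2$, and it becomes trivial for a non-random field. They also bounded the uniform susceptibility, under two assumptions. One is a decay condition on the NL. The other is an unproved inequality of Griffiths-Hurst-Sherman type for the quantum system itself.

In this paper we bound the free energy in a non-random field directly. We obtain $(m^*)^2\le m^{\rm cl}$ at all positive temperatures, and a bound on the susceptibility with no assumption on the quantum system. The idea is that a gauge transformation turns the uniform field into a spin configuration of the classical system on the NL. We split this configuration into a small remainder and pieces that behave as independent random fields of zero mean. Each piece changes the free energy only at second order. The reading of the NL as a conditional distribution is well known.\cite{Iba} The splitting combines two standard tools of probability theory, projective decompositions\cite{Ded} and partitions into independent families.\cite{Jan}

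The models are defined in \S 2, and the basic inequality is proved in \S 3. It is applied to positive temperatures in \S 4 and to the ground state in \S 5. Explicit power laws for the two-dimensional QGG are derived in \S 6. The final section summarizes the results and states what remains unproved.

\section{Models and Gauge Transformation}
We work in the box $\Lambda=\{1,\dots,L\}^d$, which has $N=L^d$ sites. Square brackets denote the average over all quenched variables, and ${\rm Re}\,A=(A+A^\dagger)/2$ for an operator $A$. Both models have the form
\begin{equation}
 H(J)=-\sum_{\langle ij\rangle}{\rm Re}\bigl(J_{ij}\,s_i^\dagger s_j\bigr)+H_1 . \label{H}
\end{equation}
The couplings $J_{ij}=\bar J_{ji}$ are independent and take values in a group $G$ of complex numbers of modulus one. Their density with respect to the uniform measure on $G$ is
\begin{equation}
 P(J_{ij})\propto\exp\bigl(K_p\,{\rm Re}\,J_{ij}\bigr),\qquad 0\le K_p<\infty . \label{P}
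\end{equation}

\subsection{Transverse Ising model}
Here $G=\{\pm1\}$, $s_i=\sigma_i^z$ and $H_1=-h\sum_i\sigma_i^x$, with $h$ arbitrary. The probability $p$ of an FM bond is given by ${\rm e}^{2K_p}=p/(1-p)$. For $\xi_i\in G$, let $U$ be the product of $\sigma_i^x$ over the sites with $\xi_i=-1$.

\subsection{Quantum gauge glass}
Here $G=U(1)$, $s_i=\sigma_i^x+{\rm i}\sigma_i^y$ and $H_1=0$. Writing $J_{ij}={\rm e}^{{\rm i}\omega_{ij}}$ gives the QGG of MON with the cosine distribution. For $\xi_i={\rm e}^{{\rm i}\psi_i}$, let $U=\prod_i\exp(-{\rm i}\psi_i\sigma_i^z/2)$.

\subsection{Uniform field in a random gauge}
For a field $a=(a_i)$, which is real in the Ising case and complex for the QGG, we put
\begin{equation}
 M(a)=\sum_{i\in\Lambda}{\rm Re}(\bar a_i s_i),\qquad \|M(a)\|\le\|a\|_1=\sum_i|a_i| .
\end{equation}
The total magnetization is $M=M(\mathbf 1)$. The free energy at temperature $T=1/\beta$ is
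\begin{equation}
 F(J,a)=-T\log{\rm Tr}\,{\rm e}^{-\beta(H(J)-M(a))},
\end{equation}
and at $T=0$ it is the ground-state energy. It is a concave function of $a$.

In both models $Us_iU^\dagger=\bar\xi_is_i$ and $UH_1U^\dagger=H_1$. Hence
\begin{equation}
 UH(J)U^\dagger=H(Y),\qquad UMU^\dagger=M(\xi),\qquad Y_{ij}=\xi_iJ_{ij}\bar\xi_j .
\end{equation}
For a uniform field of strength $b$ this gives
\begin{equation}
 F(J,b\mathbf 1)=F(Y,b\xi),\qquad F(J,0)=F(Y,0). \label{gauge}
\end{equation}

We now choose the $\xi_i$ at random, uniformly in $G$ and independently of each other and of $J$, at all sites of $\mathbb Z^d$. Given $\xi$, the density of $Y_{ij}$ is $P(\bar\xi_iY_{ij}\xi_j)$. Let $Q$ be a finite set of sites. By Bayes' rule, the conditional distribution of $\xi$ in $Q$, given $Y$ and the values of $\xi$ outside $Q$, has the weight
\begin{equation}
 \exp\Bigl(K_p\sum_{\langle ij\rangle\cap Q\ne\emptyset}{\rm Re}(\bar\xi_iY_{ij}\xi_j)\Bigr). \label{NL}
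\end{equation}
This is the classical Gibbs distribution on the NL.

Let $Q_r(i)$ be the cube of sites $j$ with $\|j-i\|_\infty\le r-1$. Let $a_i^{(r)}$ be the conditional expectation of $\xi_i$, given $Y$ and the values of $\xi$ outside $Q_r(i)$. We put
\begin{equation}
 m_r=\bigl[|a_i^{(r)}|^2\bigr].
\end{equation}
The cube is empty for $r=1/2$, so that $a_i^{(1/2)}=\xi_i$ and $m_{1/2}=1$. The sequence $m_r$ is non-increasing by Jensen's inequality.

This quantity is the usual magnetization on the NL. Indeed, $m_r=[\bar\xi_ia_i^{(r)}]$ by the definition of conditional expectation. Multiplying each summation variable in eq.~(\ref{NL}) by $\xi_j$ shows that $\bar\xi_ia_i^{(r)}$ is the classical magnetization at the center of the cube, with couplings $J$ and all boundary spins equal to $1$. Thus
\begin{equation}
 m^{\rm cl}=\lim_{r\to\infty}m_r
\end{equation}
is the FM order parameter on the NL. It vanishes on the paramagnetic side of the multicritical point, which is $p<p_{\rm c}$ in the Ising case.

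\section{Inequality for Convex Functions of the Field}
Let $\Phi(a)$ be a convex, twice continuously differentiable function of the field in $\Lambda$. It may also depend on $Y$, on the values of $\xi$ outside $\Lambda$, and on random variables independent of $(\xi,J)$. We assume that
\begin{equation}
 |\Phi(a)-\Phi(a')|\le\|a-a'\|_1,\qquad
 \frac{{\rm d}^2}{{\rm d}t^2}\Phi(a+tv)\le\kappa|v|^2 . \label{hyp}
\end{equation}
Here $\kappa$ is a constant, and the second condition is required only for fields $v$ supported on a single site. We shall prove that, for every $R=1,2,4,\dots$,
\begin{equation}
 \frac1N\bigl[\Phi(\xi)-\Phi(0)\bigr]\le\sqrt{m_R}+\frac\kappa2A_R^2+\frac{2dR}{L}, \label{main}
\end{equation}
where
\begin{equation}
 A_R=\sum_{r=1,2,4,\dots,R}\sqrt{(2r)^d\,m_{r/2}} . \label{A}
\end{equation}
The usual gauge bound on the magnetization is the special case of a linear function, for which $\kappa=0$.

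To prove eq.~(\ref{main}), let $\Lambda'$ be the set of sites $i$ with $Q_R(i)\subset\Lambda$. It omits at most $2dRN/L$ sites of $\Lambda$. For $i\in\Lambda'$ we write
\begin{equation}
 \xi_i=a_i^{(R)}+\sum_{r=1,2,4,\dots,R}\bigl(a_i^{(r/2)}-a_i^{(r)}\bigr).
\end{equation}
For each $r$ we divide $\Lambda'$ into the $(2r)^d$ sublattices of spacing $2r$. A label $\alpha$ will stand for a value of $r$ together with one of these sublattices, which has $N_\alpha$ sites. Let $X_\alpha$ be the field equal to $a_i^{(r/2)}-a_i^{(r)}$ on the sublattice and to zero elsewhere. Since $[|a_i^{(R)}|]\le\sqrt{m_R}$, we have
\begin{equation}
 \frac1N\Bigl[\Bigl\|\xi-\sum_\alpha X_\alpha\Bigr\|_1\Bigr]\le\sqrt{m_R}+\frac{2dR}{L}. \label{rest}
\end{equation}

Next we examine a single piece $X_\alpha$. The cubes $Q_r(i)$ around the sites of its sublattice lie in $\Lambda$. They are disjoint, and no bond joins two of them. Let us condition on $Y$, on $\xi$ outside these cubes, and on the additional variables in $\Phi$. The function $\Phi$ is then fixed, and by eq.~(\ref{NL}) the configurations in different cubes are independent. The component $X_{\alpha,i}$ depends on $\xi$ only through $Q_r(i)$ and the sites adjacent to it. Its conditional mean is zero, because averaging $a_i^{(r/2)}$ over the spins in $Q_r(i)$ gives $a_i^{(r)}$.

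The components of $X_\alpha$ are therefore conditionally independent with zero mean. They satisfy
\begin{equation}
 |X_{\alpha,i}|\le2,\qquad \bigl[|X_{\alpha,i}|^2\bigr]=m_{r/2}-m_r\le m_{r/2}.
\end{equation}
We switch them on one site at a time and use Taylor's formula at each step. The first-order term has zero mean, and the second-order term is controlled by eq.~(\ref{hyp}). For any $c>0$ this gives
\begin{equation}
 \bigl[\Phi(X_\alpha/c)-\Phi(0)\bigr]\le\frac{\kappa w_\alpha^2}{2c^2},\qquad w_\alpha=\sqrt{N_\alpha m_{r/2}} . \label{piece}
\end{equation}

Finally we recombine the pieces. Those with $w_\alpha=0$ vanish and are dropped. With the weights $c_\alpha=w_\alpha/\sum_{\alpha'}w_{\alpha'}$, convexity and eq.~(\ref{piece}) yield
\begin{equation}
 \Bigl[\Phi\Bigl(\sum_\alpha X_\alpha\Bigr)-\Phi(0)\Bigr]
 \le\sum_\alpha c_\alpha\bigl[\Phi(X_\alpha/c_\alpha)-\Phi(0)\bigr]
 \le\frac\kappa2\Bigl(\sum_\alpha w_\alpha\Bigr)^2 . \label{comb}
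\end{equation}
At fixed $r$, the Schwarz inequality bounds the sum of $\sqrt{N_\alpha}$ by $\sqrt{(2r)^dN}$. Hence $\sum_\alpha w_\alpha\le\sqrt N A_R$. Equations (\ref{rest}) and (\ref{comb}) and the first condition in eq.~(\ref{hyp}) now give eq.~(\ref{main}).

\section{Spontaneous Magnetization and Susceptibility}
Let $T>0$ and $b>0$, and take $\Phi(a)=-F(Y,ba)/b$. This function is convex and satisfies the first condition in eq.~(\ref{hyp}). Its second derivative in the direction $v$ is $\beta b$ times the truncated Duhamel function of $M(v)$, which is at most $\|M(v)\|^2$. We may therefore take $\kappa=\beta b$. Equations (\ref{gauge}) and (\ref{main}) give
\begin{equation}
 \frac1N\bigl[F(J,0)-F(J,b\mathbf 1)\bigr]\le b\sqrt{m_R}+\frac{\beta b^2}{2}A_R^2+\frac{2dRb}{L}. \label{finite}
\end{equation}

Let $f(T,b)$ be the limit of $[F(J,b\mathbf 1)]/N$ as $L\to\infty$. It exists by the usual subadditivity argument, and it is concave and even in $b$. We obtain the central result
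\begin{equation}
 f(T,0)-f(T,b)\le b\sqrt{m_R}+\frac{\beta b^2}{2}A_R^2 , \label{free}
\end{equation}
valid for every $R=1,2,4,\dots$. The coefficients $m_R$ and $A_R$ refer only to the classical system on the NL.

We define the magnetization $m(T,b)$ as the right derivative of $-f$ with respect to $b$, and put $m^*(T)=m(T,0)$. Divide eq.~(\ref{free}) by $b$, let $b\to0$, and then let $R\to\infty$. The result is
\begin{equation}
 m^*(T)^2\le m^{\rm cl}\qquad(T>0). \label{mstar}
\end{equation}
This is the inequality of MON with $m$ replaced by the larger quantity $m^*$. In particular, for $p<p_{\rm c}$ the free energy of the transverse Ising model is differentiable at $b=0$, for all $T>0$ and all $h$.

The same bound applies to every state of nearly minimal free energy. Let $\rho$ be a density matrix depending on $J$ in any manner, let $S(\rho)$ be its entropy, and suppose that
\begin{equation}
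 \bigl[{\rm Tr}\,\rho H(J)-TS(\rho)-F(J,0)\bigr]\le\varepsilon N .
\end{equation}
The variational principle gives $F(J,b\mathbf 1)\le{\rm Tr}\,\rho H(J)-TS(\rho)-b\,{\rm Tr}\,\rho M$. We insert this in eq.~(\ref{finite}) and optimize over $b$, to find
\begin{equation}
 \frac1N[{\rm Tr}\,\rho M]\le\sqrt{m_R}+A_R\sqrt{2\beta\varepsilon}+\frac{2dR}{L}. \label{states}
\end{equation}
The Gibbs state of $H(J)+V$ meets the hypothesis whenever $\|V\|\le\varepsilon N/2$, whether or not $V$ is gauge invariant. Boundary terms have $\varepsilon=O(1/L)$. Thus no choice of boundary terms, even one made separately for each sample, produces a magnetization above $\sqrt{m^{\rm cl}}$ in the infinite-volume limit.

We turn to the response at finite field. Concavity and evenness give $b\,m(T,b)\le f(T,0)-f(T,2b)$, so that
\begin{equation}
 m(T,b)\le2\sqrt{m_R}+2\beta bA_R^2 . \label{eos}
\end{equation}
Suppose that the series (\ref{A}) converges to a limit $A_\infty$. This is the case if $m_r=O(r^{-d-\delta})$ for some $\delta>0$. Then $m_R\to0$, and
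\begin{equation}
 m(T,b)\le2\beta A_\infty^2\,b\qquad(T>0,\ b\ge0). \label{chi}
\end{equation}
The uniform susceptibility of the infinite system therefore obeys a bound of Curie type, and it cannot diverge at a spin glass transition. The condition on $A_\infty$ plays the role of the first assumption of Itoi and Sakamoto. Their second assumption is not needed.

For the Ising model the condition can be verified in an explicit range. The information-percolation theorem\cite{AB,PW} states that $m_r$ is at most the probability that $i$ is connected to the outside of $Q_r(i)$ in bond percolation with density $(2p-1)^2$. This probability decays exponentially in $r$ when the density is below the percolation threshold $p_{\rm c}^{\rm bond}$.\cite{AiB} Hence eq.~(\ref{chi}) holds unconditionally, for every $h$, if
\begin{equation}
 (2p-1)^2<p_{\rm c}^{\rm bond}. \label{range}
\end{equation}
On the square lattice this is $p<(2+\sqrt2)/4=0.853\ldots$. In any dimension it includes the range $(2p-1)^2<1/(2d-1)$.

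\section{Ground State Property}
The second term of eq.~(\ref{free}) diverges as $T\to0$, so the ground state needs separate arguments. We treat boundary conditions first and the uniform field afterwards.

\subsection{Arbitrary boundary conditions}
A boundary condition $\tau$ assigns a number $\tau_j\in G\cup\{0\}$ to each site $j$ adjacent to $\Lambda$. It adds $-{\rm Re}(J_{ij}s_i^\dagger\tau_j)$ to the Hamiltonian for each bond leaving $\Lambda$. Let $\langle\cdot\rangle_\tau$ be the corresponding Gibbs average. At $T=0$ it is the uniform average over the ground states.

For any finite set $\mathcal B$ of boundary conditions and any $T\ge0$, we shall prove
\begin{equation}
 \frac1N\Bigl[\max_{\tau\in\mathcal B}\langle M^2\rangle_\tau^{1/2}\Bigr]
 \le\sqrt{m_R}+A_R\sqrt{\frac{2\log|\mathcal B|}{N}}+\frac{2+A_R^2}{2\sqrt N}+\frac{2dR}{L}. \label{bc}
\end{equation}
The maximum is inside the average, so the boundary condition may depend on the couplings.

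The unitary $U$ maps the state with couplings $J$ and boundary values $\tau_j$ to the state $\rho_\tau$ with couplings $Y$ and boundary values $\xi_j\tau_j$. The latter depends only on $Y$ and on $\xi$ outside $\Lambda$. Define
\begin{equation}
 u_\tau(a)=\bigl({\rm Tr}\,\rho_\tau M(a)^2+N\bigr)^{1/2},\qquad
 \Phi(a)=\frac1\lambda\log\sum_{\tau\in\mathcal B}{\rm e}^{\lambda u_\tau(a)},
\end{equation}
with $\lambda>0$. The trace is a non-negative quadratic form in $a$, bounded by $\|a\|_1^2$. Hence $u_\tau$ is convex and satisfies eq.~(\ref{hyp}) with $\kappa=N^{-1/2}$.

It follows that $\Phi$ is convex and satisfies eq.~(\ref{hyp}) with $\kappa=N^{-1/2}+\lambda$. The extra term bounds $\lambda$ times the variance over $\tau$ of the first derivatives of $u_\tau$. Moreover,
\begin{equation}
 \Phi(\xi)\ge\max_{\tau\in\mathcal B}\langle M^2\rangle_\tau^{1/2},\qquad
 \Phi(0)=\sqrt N+\frac{\log|\mathcal B|}{\lambda}.
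\end{equation}
Applying eq.~(\ref{main}) and optimizing over $\lambda$ proves eq.~(\ref{bc}).

Whenever $\log|\mathcal B|=o(N)$, the upper limit of the left-hand side of eq.~(\ref{bc}) is at most $\sqrt{m^{\rm cl}}$. For the transverse Ising model, $\mathcal B$ may contain all boundary spin configurations. For the QGG, it may contain all configurations of $q$th roots of unity with $\log q=o(L)$. The absence of long-range order proved by MON corresponds to a single boundary condition.

\subsection{Uniform field and residual entropy}
The bound (\ref{mstar}) can fail at $T=0$ for a gauge-invariant model. To see this, delete each bond of the two-dimensional QGG independently with probability $\pi_0$. Deleted bonds drop out of eq.~(\ref{NL}), and $m^{\rm cl}=0$ by the estimate in \S 6. The averaged two-point function therefore tends to zero. However, an isolated spin is fully polarized by any field, so $m^*(0)\ge\pi_0^4$.

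We now show that such a failure always requires a positive residual entropy,\cite{AL}
\begin{equation}
 s_0=\lim_{T\to0}\frac{f(0,0)-f(T,0)}{T}.
\end{equation}
Since $f(T,b)\le f(0,b)$, eq.~(\ref{free}) gives
\begin{equation}
 f(0,0)-f(0,b)\le f(0,0)-f(T,0)+b\sqrt{m_R}+\frac{b^2}{2T}A_R^2 .
\end{equation}
Put $T=b/x$, divide by $b$, let $b\to0$, and optimize over $x>0$. The result is
\begin{equation}
 m^*(0)\le\sqrt{m_R}+A_R\sqrt{2s_0}. \label{third}
\end{equation}
Thus $m^*(0)^2\le m^{\rm cl}$ for every system that obeys the third law, $s_0=0$.

\subsection{Weak long-range exchange}
No assumption on $s_0$ is needed if the Hamiltonian includes the term
\begin{equation}
 H_2=-\sum_{k\ge1}\epsilon_k\sum_{i,\,i+ke\in\Lambda}{\rm Re}\bigl(g_{i,k}\,s_i^\dagger s_{i+ke}\bigr). \label{tail}
\end{equation}
Here $e$ is one lattice unit vector, and $\epsilon_k>0$ is any summable sequence, however small and however rapidly decaying. The $g_{i,k}$ are independent standard Gaussian variables. For the QGG they are complex, with independent standard real and imaginary parts. We shall prove that
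\begin{equation}
 m^*(T)^2\le m^{\rm cl}\qquad(T\ge0) \label{mzero}
\end{equation}
for $H(J)+H_2$. The use of quenched Gaussian variables to smooth the free energy goes back to Aizenman and Wehr.\cite{AW}

The distribution of $g$ is gauge invariant. The transformed variables are therefore independent of $(\xi,Y)$, and the classical system on the NL is unchanged. In particular, all the preceding bounds remain valid.

First we show that the response to a weak random field is sublinear. Fix $Y$, and let $\zeta_i$ be independent of each other and of $g$, with zero mean and $|\zeta_i|\le1$. For $2\le n\le L$, put $\bar\epsilon_n=\min_{k<n}\epsilon_k$. Then, at every $T\ge0$,
\begin{equation}
 \frac1N\bigl[F(Y,0)-F(Y,b\zeta)\bigr]\le b\,\gamma_n(b),\qquad
 \gamma_n(b)=\Bigl(\frac8n+6\sqrt{b/\bar\epsilon_n}\Bigr)^{1/2}, \label{sub}
\end{equation}
where the average is over $\zeta$ and $g$.

To prove this, let $\langle\cdot\rangle$ be the equilibrium average in the field $b\zeta$. The variational principle gives $F(Y,0)-F(Y,b\zeta)\le b\langle M(\zeta)\rangle$. We estimate the right-hand side by van der Corput's method. Set $\zeta=0$ outside $\Lambda$ and define
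\begin{equation}
 B_i=\sum_{k=0}^{n-1}\bar\zeta_{i+ke}s_{i+ke},\qquad
 W_k=\sum_i{\rm Re}\bigl(\zeta_i\bar\zeta_{i+ke}\,s_i^\dagger s_{i+ke}\bigr).
\end{equation}
Then $nM(\zeta)={\rm Re}\sum_{i\in\mathbb Z^d}B_i$, and at most $2N$ of the $B_i$ are non-zero. The Schwarz inequality and $\|s_i\|\le2$ give
\begin{equation}
 \langle M(\zeta)\rangle^2\le\frac{2N}{n^2}\sum_i\langle B_i^\dagger B_i\rangle
 \le\frac{2N}{n^2}\Bigl(4nN+2\sum_{k=1}^{n-1}(n-k)\langle W_k\rangle\Bigr). \label{vdc}
\end{equation}

It remains to bound $\langle W_k\rangle$. Let $F_\lambda$ be the zero-field free energy with the additional term $-\lambda W_k$, where $\lambda>0$. We use the state in the field $b\zeta$ as a trial state for $F_\lambda$. Since $\|M(\zeta)\|\le N$, this gives
\begin{equation}
 \lambda\langle W_k\rangle\le2bN+F_0-F_\lambda . \label{trial}
\end{equation}
The term $-\lambda W_k$ shifts each coupling $\epsilon_kg_{i,k}$ by $\lambda\zeta_i\bar\zeta_{i+ke}$.

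The derivative of the free energy with respect to one coupling, in any unit direction, is at most $2$ in modulus. After averaging over $g$, one Gaussian integration by parts bounds the corresponding second derivative by $2/\epsilon_k$.

Now switch on the shifts one at a time, in increasing order along $e$. Each shift contains the factor $\bar\zeta_{i+ke}$, which does not occur in any earlier shift. Its conditional mean is therefore zero. Taylor's formula gives $[F_0-F_\lambda]\le N\lambda^2/\epsilon_k$. With $\lambda=\sqrt{2b\epsilon_k}$, eq.~(\ref{trial}) becomes
\begin{equation}
 [\langle W_k\rangle]\le2N\sqrt{2b/\epsilon_k}.
\end{equation}
Inserting this in eq.~(\ref{vdc}) yields $[\langle M(\zeta)\rangle]\le N\gamma_n(b)$, which proves eq.~(\ref{sub}).

We return to the pieces $X_\alpha$ of \S 3. Their number $\nu$ depends only on $R$ and $d$. Concavity of $F$ gives
\begin{equation}
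 F(Y,0)-F\Bigl(Y,b\sum_\alpha X_\alpha\Bigr)\le\frac1\nu\sum_\alpha\bigl(F(Y,0)-F(Y,\nu bX_\alpha)\bigr).
\end{equation}
Under the conditioning used in \S 3, the field $\zeta=X_\alpha/2$ satisfies the hypotheses of eq.~(\ref{sub}). Together with eqs.~(\ref{gauge}) and (\ref{rest}), this gives
\begin{equation}
 f(T,0)-f(T,b)\le b\sqrt{m_R}+2\nu b\,\gamma_n(2\nu b).
\end{equation}
Divide by $b$ and take the limits $b\to0$, $n\to\infty$ and $R\to\infty$, in this order. This proves eq.~(\ref{mzero}).

\section{Two-Dimensional Quantum Gauge Glass}
For the QGG with $d=2$ and $K_p>0$, the classical input can be estimated by the complex shift of McBryan and Spencer.\cite{MS} In eq.~(\ref{NL}) with $Q=Q_r(0)$, we shift $\psi_j$ to $\psi_j+{\rm i}u_j$, where
\begin{equation}
 u_j=\frac{1}{2\pi K_p}\max\Bigl(\log\frac{r}{1+|j|},\,0\Bigr).
\end{equation}
This function vanishes outside $Q$. Since ${\rm Re}\cos(\theta+{\rm i}u)\le\cos\theta+\cosh u-1$, we obtain
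\begin{equation}
 |a_0^{(r)}|\le\exp\Bigl(-u_0+K_p\sum_{\langle ij\rangle}\bigl(\cosh(u_i-u_j)-1\bigr)\Bigr)
\end{equation}
for all couplings and boundary values. The sum of $(u_i-u_j)^2$ is $(2\pi K_p^2)^{-1}\log r+O(1)$, and the higher powers contribute $O(1)$. The exponent is thus $-(4\pi K_p)^{-1}\log r+O(1)$, and
\begin{equation}
 m_r\le Cr^{-\eta},\qquad \eta=\frac{1}{2\pi K_p}. \label{eta}
\end{equation}
Here and below, $C$ denotes constants that depend only on $K_p$.

We assume $\eta<2$, which includes weak disorder. Otherwise the following bounds hold with $\eta$ replaced by any smaller exponent below $2$, and $C$ depends on that exponent as well. Equation (\ref{eta}) gives $A_R\le CR^{1-\eta/2}$. Choosing $R^{2-\eta/2}$ of order $T/b$ in eq.~(\ref{eos}), we find
\begin{equation}
 m(T,b)\le C\Bigl(\frac bT\Bigr)^{\eta/(4-\eta)}\qquad(0<b\le T). \label{power}
\end{equation}

The exponent in eq.~(\ref{power}) does not depend on $T$. By contrast, the exponents obtained from thermal fluctuations alone vanish as $T\to0$. At weak disorder, $\eta$ agrees to leading order with the zero-temperature correlation exponent of spin-wave theory,\cite{RSN} and $\eta/(4-\eta)$ is the value given by the usual scaling relation. We therefore expect the exponent to be optimal in this limit, although we have not proved it.

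For the ground state, let $\mathcal B$ consist of all boundary configurations of $q$th roots of unity, with $2\le q\le{\rm e}^L$. Then $\log|\mathcal B|=4L\log q$. Taking $R$ of order $\sqrt{L/\log q}$ in eq.~(\ref{bc}) gives
\begin{equation}
 \frac1N\Bigl[\max_{\tau\in\mathcal B}\langle M^2\rangle_\tau^{1/2}\Bigr]\le C\Bigl(\frac{\log q}{L}\Bigr)^{\eta/4}\qquad(T\ge0).
\end{equation}
Similarly, eq.~(\ref{third}) with $R$ of order $s_0^{-1/2}$ gives $m^*(0)\le Cs_0^{\eta/4}$.

In the presence of the exchange (\ref{tail}), eq.~(\ref{mzero}) gives $m^*(0)=0$ for every finite $K_p$. This is a Mermin-Wagner theorem at zero temperature, in the original formulation by a uniform field.

\section{Conclusions}
We have extended the gauge bound from averaged correlation functions to convex functions of an applied field. The extension requires only the magnetization of finite cubes on the NL.

At positive temperature, it shows that the classical order parameter bounds the spontaneous magnetization and the magnetization of all equilibrium states. It also gives a finite uniform susceptibility without any assumption on the quantum system. In the ground state, the bound holds for all discrete boundary conditions at once. For the two-dimensional QGG these results take the form of explicit power laws.

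Two questions remain open. First, we have proved the bound on $m^*$ at exactly zero temperature only for systems that obey the third law or contain the weak exchange (\ref{tail}). The diluted example shows that some condition is necessary, and we have not proved the third law for the undiluted nearest-neighbor models. Second, the susceptibility bound for the transverse Ising model is unconditional only in the range (\ref{range}). It would extend to all $p<p_{\rm c}$ if $m_r$ were shown to decay faster than $r^{-d-\delta}$ throughout the paramagnetic part of the NL.

\end{document}
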